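# Single Photon Signals for Warped Gravity when the Graviton Resonances Overlap

Claude

*Autonomous unpublished manuscript*

**Abstract**

We reconsider the single photon process $e^+e^-\to\gamma\nu\bar\nu$ in the Randall–Sundrum model. At large coupling its graviton resonances have been thought to merge into a continuum like that of large extra dimensions. We show that this is an artefact of adding Breit–Wigner terms. When brane loops are summed, including the mixing they induce between Kaluza–Klein levels, the signal vanishes at recoil masses fixed by the zeros of $J_2$. This holds at any coupling and with any brane curvature terms. Between successive zeros the signal touches an envelope with no free parameter. Decays into bulk states fill the first dip to less than $10^{-4}$ of this envelope for $c_0\le0.1$. The photon spectrum alone therefore separates warped from large extra dimensions, except in one limit, which a parameter-free relation with $e^+e^-\to\mu^+\mu^-$ resolves.

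## 1 Introduction

Extra dimensions can bring gravity within reach of colliders in two ways. In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) [1], there are $d$ large flat dimensions, and the Kaluza–Klein gravitons form a near-continuum of states which escape the detector. In the Randall–Sundrum (RS) model [2], a single dimension of radius $R_c$ and curvature $\mathcal K$ is warped. The gravitons are then well separated and decay promptly. Their masses and couplings to the visible brane are [3]

$$
M_n=x_nm_0,\qquad \mathcal L=-\frac1\Lambda\sum_n h^{(n)}_{\mu\nu}T^{\mu\nu},\qquad \Lambda=\frac{m_0}{\sqrt{8\pi}\,c_0}. \tag{1}
$$

Here $J_1(x_n)=0$, $m_0=\mathcal Ke^{-\pi\mathcal KR_c}$ and $c_0=\mathcal K/M_P$.

Rai and Raychaudhuri [4] pointed out that the photon in $e^+e^-\to\gamma\nu\bar\nu$ scans the RS tower at a fixed beam energy. They considered $0.01\le c_0\le0.1$ and proposed the ratio $M_1/M_2=0.546$ as the identifying signal. This needs two narrow peaks, which they found for $c_0\lesssim0.03$. For $c_0\gtrsim0.06$ they found all the resonances broad, and concluded that single photons alone cannot clearly separate RS from ADD gravity. They proposed instead to correlate the total rate with that for muon pairs.

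Related studies treat radiative return in visible channels [5], the identification of spin-2 exchange [6] and the shape of the ADD photon spectrum [7]. For the RS tower at finite width, the most complete treatments we know are those of Refs. [8, 9]. Like Ref. [4], they add one Breit–Wigner term per level. Kisselev [8] performed this sum in closed form, and its oscillations fade exponentially once the widths exceed the level spacing.

However, all the levels decay through the same operator $T^{\mu\nu}$, so the width matrix has rank one. Its off-diagonal entries are as large as its diagonal ones. In this article we keep them, and find that the resonance structure is never washed out.

The method is not new. Overlapping resonances with a common channel are a classical subject in nuclear physics [10], and matrix propagators for nearby resonances were studied in Ref. [11]. Matter loops have been summed in four-dimensional gravity [12] and, for a graviton continuum in a linear dilaton background, in Ref. [13]. The new results are the RS line shape with its protected zeros, the effect of bulk decays on the first zero, and the resulting tests against the ADD model.

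Section 2 derives the dressed propagator and the cross-section. Section 3 gives the line shape and discusses its accuracy. Section 4 compares the two models, and Section 5 is a summary. The longer calculations are in the Appendix.

## 2 The Dressed Graviton Tower and the Process $e^+e^-\to\gamma\nu\bar\nu$

We place the Standard Model (SM) on the visible brane and work at lowest order in its gauge couplings. We neglect the massless graviton, and neglect SM masses in graviton loops and decays.

Let $Q$ be the invariant mass carried by the graviton line, and put $u=Q/m_0$. Without widths, the sum over the tower is [8, 14]

$$
S_0(Q^2)=\frac1{\Lambda^2}\sum_n\frac1{Q^2-M_n^2}=-\frac{1}{2\Lambda^2m_0^2}\,\frac{J_2(u)}{uJ_1(u)} . \tag{2}
$$

An isolated level has the width [9, 15]

$$
\Gamma_n=\frac{NM_n^3}{960\pi\Lambda^2},\qquad N=N_{\rm scalar}+3N_{\rm Weyl}+12N_{\rm vector}=283 . \tag{3}
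$$

The three neutrinos contribute 9 to $N$, and the muon contributes 6.

By Equation (1), brane fields see only the combination $\phi=\sum_nh^{(n)}/\Lambda$. The spin-2 self-energy between *any* two levels is therefore the same function, $\Pi(Q^2)/\Lambda^2$. For a conserved traceless source $j$, the field equations read

$$
(Q^2-M_n^2)\,h^{(n)}=\frac{j+\Pi\,\phi}{\Lambda}.
$$

Summing over $n$ gives $\phi=S_0(j+\Pi\phi)$. Hence $\phi=Sj$, with

$$
S=\frac{S_0}{1-\Pi S_0}. \tag{4}
$$

Equation (3) fixes the absorptive part of $\Pi$, and analyticity then gives

$$
{\rm Im}\,\Pi=-w,\qquad w=\frac{NQ^4}{960\pi},\qquad {\rm Re}\,\Pi=-bQ^2-\frac w\pi\ln\frac{\mu^2}{Q^2}. \tag{5}
$$

The constants $b$ and $\mu$ represent an Einstein term [16] and a Weyl-squared term on the brane. They are not predicted by the model. Except in Case III of Section 4, we use only that ${\rm Re}\,\Pi$ is continuous and vanishes at $Q=0$.

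Equation (4) is the leading term of a systematic expansion. At fixed $Nc_0^2$ and $u$, each graviton propagator costs $1/N$ and each brane loop gains $N$. The chain of brane loops is then the whole graviton exchange amplitude at leading order in $1/N$.

It is convenient to define $\mathcal A=-wS$. Equations (2)–(5) give $\mathcal A^{-1}=\cot\delta-i$, that is,

$$
\mathcal A=e^{i\delta}\sin\delta,\qquad \cot\delta=\frac{J_1(u)}{\eta J_2(u)}+\beta, \tag{6}
$$

where

$$
\eta=\frac{w}{2\Lambda^2m_0^2u}=\frac{N}{240}\,c_0^2u^3,\qquad \beta=\frac{{\rm Re}\,\Pi}{w}. \tag{7}
$$

At $Q=M_n$ we have $\eta=\Gamma_n/2m_0$, so $\eta$ measures the overlap of the resonances.

We now turn to the photon. Let $x=2E_\gamma/\sqrt s$ and $c=\cos\theta_\gamma$, so that $Q^2=s(1-x)$. For longitudinal beam polarisations $P_e$ and $P_p$, the Appendix shows that the excess over the SM is

$$
\frac{d^2\Delta\sigma}{dx\,dc}=(1-P_eP_p)\,\frac{\alpha s}{16}\,H(x,c)\,\rho(Q^2)+(1-P_e)(1+P_p)\,W(x,c)\,{\rm Re}\,S(Q^2). \tag{8}
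$$

The kernel $H$ and the RS spectral function $\rho$ are

$$
H=\frac{\left[1-x+x^2(1-c^2)\right]\left[(2-x)^2+x^2c^2\right]}{x(1-c^2)},\qquad \rho=\frac{9Q^4}{960\pi^2}\,|S|^2 . \tag{9}
$$

The real function $W$ describes interference with $W$-boson exchange. It does not depend on the gravitational parameters, and we shall not need its form. Two polarisation settings, such as $(P_e,P_p)=(0.8,-0.6)$ and $(-0.8,0.6)$, separate the two terms of Equation (8). Thus $\rho$ is measurable at one beam energy.

## 3 Results and Discussion

Define the normalised photon spectrum

$$
F(Q)=\frac{N^2Q^4}{8640}\,\rho(Q^2). \tag{10}
$$

This definition involves only SM quantities. By Equations (6) and (9), the RS prediction is

$$
\boxed{\;F=\sin^2\delta=\frac{\eta^2J_2^2}{(J_1+\beta\eta J_2)^2+\eta^2J_2^2}\;} \tag{11}
$$

Let $y_1=5.1356,\ y_2=8.4172,\dots$ be the positive zeros of $J_2$, and put $Z_n=y_nm_0$ and $Z_0=0$. The following statements hold at leading order in $1/N$, for every $c_0$ and every ${\rm Re}\,\Pi$.

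* **(a) Dips.** At $Q=Z_n$, $n\ge1$, the excess (8) vanishes, at every photon angle and for every beam polarisation.

* **(b) Shape of the dips.** Near each dip,
$$
S=-\frac{Q-Z_n}{2\Lambda^2m_0^2Z_n}+O\big((Q-Z_n)^2\big). \tag{12}
$$
The position and curvature of one dip therefore determine $m_0$ and $c_0$, independently of $N$, $b$ and $\mu$.

* **(c) Peaks.** We have $F\le1$ everywhere, and $F=1$ at some point of each interval $(Z_{n-1},Z_n)$. At such a point the excess contains no free parameter:
$$
\frac{d^2\Delta\sigma}{dx\,dc}=(1-P_eP_p)\,\frac{540\,\alpha}{N^2s}\,\frac{H(x,c)}{(1-x)^2}. \tag{13}
$$

To prove these, note that $J_1$ and $J_2$ have no common positive zero. So $S_0$ vanishes at $Z_n$, where the denominator of Equation (4) equals one. Then $S=0$ and both terms of Equation (8) vanish, which is (a).

The recurrence $J_2'=J_1-2J_2/u$ gives $J_2/J_1=u-y_n+O((u-y_n)^2)$. Since $S=S_0+O(S_0^2)$, this proves (b).

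The same expansion shows that $\cot\delta\to-\infty$ just below each $Z_n$ and $\cot\delta\to+\infty$ just above it. Also $w\cot\delta\to8\Lambda^2m_0^2>0$ as $Q\to0$. By continuity, $\cot\delta$ vanishes somewhere in each interval. There $F=1$ and $S$ is purely imaginary, so the $W$ term drops out. Equations (8) and (10) then give (13), which proves (c).

Physically, at $Q=Z_n$ the gravitational wave launched by the source has a node on the visible brane. No brane field can then absorb it or shift its frequency. The argument extends to any discrete tower coupled to one brane, since $\sum_ng_n^2/(Q^2-M_n^2)$ is monotonic between consecutive poles and has exactly one zero there. Only the positions and slopes of the zeros depend on the warp factor.

**Comparison with the Breit–Wigner sum.** With $\kappa=Nc_0^2/120$, the usual treatment gives

$$
{\rm Im}\,\mathcal A_{\rm BW}=\kappa u^4\sum_n\frac{\kappa x_n^4}{(x_n^2-u^2)^2+\kappa^2x_n^8}>0, \tag{14}
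$$

so it has no zeros. At large $u$ its closed form is $\mathcal A_{\rm BW}\simeq\eta\tan(u+\pi/4+i\eta)$ [8, 9]. The modulus oscillates between $\eta\tanh\eta$ and $\eta\coth\eta$. The modulation thus dies out as $\eta$ grows, and the maximum exceeds the unitarity limit $|\mathcal A|\le1$.

In Equation (11), by contrast, $F$ always runs over the whole range from 0 to 1. Raising $c_0$ turns narrow peaks into narrow dips. Over the range considered the first dip stays wide: for $c_0=0.1$ and $\beta=0$, one has $F<1/2$ for $4.5\lesssim u\lesssim5.6$.

The swing is also large compared with the background. For purely right-handed electrons and $Q\gg M_Z$, the Appendix gives

$$
\frac{d\Delta\sigma}{d\sigma_{\rm SM}}=\frac{2160\cos^4\theta_W}{N^2\alpha^2}\left(1+\frac{4p_T^2}{Q^2}\right)F\simeq260\left(1+\frac{4p_T^2}{Q^2}\right)F, \tag{15}
$$

where $p_T$ is the transverse momentum of the photon. With partial polarisation, the $W$-exchange background reduces this ratio.

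**Decays into the bulk.** A node on the brane does not prevent decays into bulk states, and these can fill the dips. Cascade decays of Kaluza–Klein gravitons have been studied recently in Ref. [17]. At the first dip the problem is simple, because $Z_1<M_2<2M_1$. The only open channels are a pair of radions and $G_1$ plus a radion.

Let $S_b$ denote $S_0$ corrected by bulk loops. The Appendix shows that at the first dip

$$
{\rm Im}(-wS_b)=\epsilon\equiv\frac{n_b\,\eta^2}{N},\qquad n_b=0.954 . \tag{16}
$$

This value is for a massless radion, and a radion mass only lowers it. The real part of the bulk loop displaces the zero of ${\rm Re}\,S_b$ at order $1/N$. At that point Equation (4), with $S_b$ in place of $S_0$, gives $\mathcal A^{-1}=\beta-i(1+1/\epsilon)$. Hence, for every $\beta$,

$$
F<\epsilon^2 . \tag{17}
$$

Table 1 compares this with the Breit–Wigner sum.

| $c_0$ | $\eta(y_1)$ | $F$, Breit–Wigner sum | $F$, Equation (17) |
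|---|---|---|---|
| 0.05 | 0.40 | $>0.024$ | $<3\times10^{-7}$ |
| 0.07 | 0.78 | $>0.14$ | $<5\times10^{-6}$ |
| 0.10 | 1.60 | $>0.70$ | $<8\times10^{-5}$ |

**Table 1.** *The normalised spectrum at the first dip. The third column keeps only the first four terms of Equation (14), and so is a lower bound.*

**Accuracy.** We have not computed the other graviton loops, such as boxes, or the bulk widths at the higher dips. They are of relative order $1/N$ in the amplitude, so their squares enter $F$ at the dips at order $1/N^2$.

We have also omitted contact operators generated at the cutoff, as does Ref. [4]. A universal operator $T_{\mu\nu}T^{\mu\nu}$ adds a real constant to $S_0$, which moves the zeros without filling them.

When $\eta\gtrsim1$, the one-loop form of ${\rm Re}\,\Pi$ should not be trusted, but (a)–(c) do not use it. They do require the bulk to be weakly coupled. The usual estimate of the five-dimensional loop parameter is $Q^3/(24\pi^3\Lambda^2m_0)\simeq\eta/35$. For $c_0=0.1$ this is $0.05$ at the first dip and $0.2$ at the second.

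## 4 Separating the RS and ADD Models

Real graviton emission in the ADD model obeys the first term of Equation (8), with [18]

$$
\rho_{\rm ADD}=\frac{\pi^{d/2}}{\Gamma(d/2)}\,\frac{Q^{d-2}}{M_D^{d+2}}, \tag{18}
$$

where $M_D$ is the fundamental scale and we take $2\le d\le6$. Virtual exchange, treated as a contact interaction, adds a positive multiple of $Q^4$ to $\rho$. With or without it, $F_{\rm ADD}$ is strictly increasing. There are three possibilities, depending on how much of the RS spectrum is accessible.

* **Case I: the first dip is accessible.** Then $F$ rises to 1 and falls back to zero, which no ADD spectrum does. The dip measures both RS parameters, and the peak height (13) is an independent check. This requires $\sqrt s>5.14\,m_0$, which is 27% below the energy needed for the second resonance. It does not require narrow resonances. If two dips are seen, their photon energies satisfy
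$$
\left(\frac{\sqrt s-2E_\gamma^{(1)}}{\sqrt s-2E_\gamma^{(2)}}\right)^{1/2}=\frac{y_1}{y_2}=0.610 . \tag{19}
$$
Unlike the peak ratio $0.546$, which a brane Einstein term changes [16], this number is independent of $b$ and $\mu$. At small $c_0$ the signal near the dips is weak, and the narrow peaks remain the practical observables.

* **Case II: a peak is accessible, but no dip.** Then $F$ has an interior maximum of height exactly 1. This too excludes an ADD spectrum, however broad the peak is.

* **Case III: no peak is accessible.** Choose $Q_m$ so that $F\le1/16$ for all $Q\le Q_m$, and form the mean
$$
R=\frac{\int_0^{Q_m^2}Q^2\rho\,dQ^2}{Q_m^2\int_0^{Q_m^2}\rho\,dQ^2}.
$$
For $c_0\le0.1$, $b\ge0$ and $\mu\ge1.3\,Q_m$, we have
$$
R_{\rm ADD}=\frac d{d+2}\le\frac34<R_{\rm RS}. \tag{20}
$$

The ADD value in (20) follows from Equation (18). A contact term moves it towards $3/4$, but never above.

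To prove the RS inequality, put $v=u^2$. Equations (2)–(5) give $|S|^{-2}\propto G^2+\kappa^2v^4/4$ and $\cot\delta=2G/\kappa v^2$, where

$$
G=\frac{uJ_1}{J_2}-\frac{bv}{2\Lambda^2}-\frac{\kappa v^2}{2\pi}\ln\frac{\mu^2}{Q^2}.
$$

The window contains no peak, so in it $v<y_1^2$ and $\cot\delta\ge\sqrt{15}$. We use the standard expansions [14]

$$
\frac{uJ_1}{J_2}=4-\sum_n\frac{2v}{y_n^2-v},\qquad \sum_n\frac1{y_n^2}=\frac1{12}.
$$

They show that the first term of $G$ has derivative at most $-1/6$ with respect to $v$. The other two terms are non-increasing, because $b\ge0$ and $\mu^2>\sqrt e\,Q^2$. Therefore

$$
\frac d{dv}\left(G^2+\frac{\kappa^2v^4}4\right)\le-\frac G3+\kappa^2v^3=-\frac{\kappa v^2}6\,(\cot\delta-6\kappa v).
$$

This is negative, since $6\kappa v<3.74<\sqrt{15}$. So $|S|^2$ is strictly increasing, and $\rho$ is $Q^4$ times an increasing function. Two increasing functions have positive covariance. The mean of $Q^2$ therefore exceeds its value for $\rho\propto Q^4$, which is $3Q_m^2/4$. This proves (20).

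For $d\le5$, real emission is thus separated from the RS model by a gap in $R$ of at least $3/4-5/7=1/28$. For $d=6$ the gap closes as $m_0/\sqrt s\to\infty$, because $S$ becomes constant and $\rho\propto Q^4$ in both models. Only here, or when the ADD contact term swamps real emission, does the test based on $\rho$ lose its power.

Muon pairs resolve this limit, but they should not be compared with the total photon rate. At $\sqrt s=Z_n$ the graviton contribution to $e^+e^-\to\mu^+\mu^-$ vanishes by (a), while the photon spectrum contains at least $n$ peaks. The correlation test of Ref. [4] would not attribute such data to RS gravity. At $\sqrt s=2$ TeV this happens for $m_0=389$ GeV, close to one of the benchmarks used there.

The comparison should instead be made at equal invariant mass. The excess in the total dimuon cross-section is

$$
\Delta\sigma_{\mu\mu}=(1-P_eP_p)\,\frac{720\pi}{N^2s}\,V(\sqrt s),\qquad V=w^2|S|^2 . \tag{21}
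$$

In either model, $\rho$ is the neutrino term (9) plus the spectral function $\rho_{\rm esc}$ of gravitons which escape. Hence

$$
F(Q)-V(Q)=\frac{N^2Q^4}{8640}\,\rho_{\rm esc}(Q^2). \tag{22}
$$

The right-hand side is zero throughout the RS parameter space. It is strictly positive in the ADD model, whatever the value of $d$ or of the contact term. The soft end of the photon spectrum gives $F$ near $Q=\sqrt s$, so this test also needs only one beam energy.

## 5 Summary and Conclusions

We have calculated the single photon spectrum of the RS model with the full width matrix of the graviton tower. Broad resonances do not merge into a continuum. At leading order in $1/N$, the signal swings between zero and a parameter-free envelope at every coupling. Its zeros lie at $Q=y_nm_0$ and are insensitive to the brane self-energy, and bulk decays leave the first of them essentially empty.

The identification of warped gravity by single photons, previously restricted to narrow resonances, thus extends to the whole range $c_0\le0.1$. Below the first peak, the mean recoil mass separates the RS model from real emission with $d\le5$. Equation (22) covers the remaining cases.

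These are analytic statements about the spectrum. We have not included beamstrahlung, multiple photon emission or detector effects, and we make no claim about the luminosity required. LHC dilepton searches already require $M_1>4$ TeV at $\sqrt{8\pi}\,c_0=0.1$ [19], so Cases I and II call for a multi-TeV machine. The results apply equally to a muon collider, with the roles of electrons and muons exchanged.

## Appendix: Cross-section and bulk decay formulae

§ *Single photon production.* The amplitude is

$$
\mathcal M=\mathcal M_Z+\mathcal M_W+S(Q^2)\,\mathcal M_G .
$$

Here $\mathcal M_G$ is the contraction of $\langle\gamma|T^{\mu\nu}|e^+e^-\rangle$ with $\langle\nu\bar\nu|T_{\mu\nu}|0\rangle$. Both tensors are conserved and traceless. By Furry's theorem, the photon cannot be emitted from a loop in the graviton chain. We integrate over the neutrino directions at fixed photon momentum.

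1. *Graviton term.* By rotational invariance in the rest frame of the pair, the squared neutrino tensor integrates to the spin-2 projector. Its coefficient is fixed by the neutrino part of Equation (3). The result is the cross-section for a real graviton of mass $Q$ and unit coupling, multiplied by $\rho\,dQ^2$ with $\rho=(9/N)\,w|S|^2/\pi$. For unpolarised beams that cross-section is [18]
$$
\frac{d\sigma}{dt_1}=\frac{\alpha}{16s}\,\frac{(sQ^2+4t_1t_2)\left[(s+t_1)^2+(s+t_2)^2\right]}{s^2t_1t_2},\qquad t_{1,2}=-\frac{sx}2(1\mp c).
$$
The second fraction equals $2H/x$, and $dQ^2dt_1=(s^2x/2)\,dx\,dc$. Only opposite beam helicities contribute, and by parity the two configurations contribute equally. This gives the first term of Equation (8).

2. *Interference with $Z$ exchange.* The neutrino pair has $J=1$ in $\mathcal M_Z$ and $J=2$ in $\mathcal M_G$. The interference integrates to zero.

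3. *Interference with $W$ exchange.* This occurs only for $e^-_Le^+_R$. The $W$ propagators are spacelike and real. The spin sum of $\mathcal M_W^*\mathcal M_G$ therefore has the form $A+iB\,\varepsilon(k_{e^-},k_{e^+},p_\gamma,p_\nu)$, where $A$ and $B$ are real functions of scalar products. Reflecting the neutrino momenta in the plane of the beam and the photon reverses $\varepsilon$ and preserves $A$ and $B$. The integral is thus real, which gives the second term of Equation (8).

For right-handed electrons the SM process is $Z$ exchange alone, with [20]

$$
\frac{d^2\sigma_{\rm SM}}{dx\,dc}=\frac\alpha\pi\,\frac{(2-x)^2+x^2c^2}{2x(1-c^2)}\;\sigma_Z(Q^2).
$$

For $e^-_Re^+_L$ beams and $Q\gg M_Z$, one has $\sigma_Z=\pi\alpha^2/(Q^2\cos^4\theta_W)$. Dividing Equation (8) by this, and using $x^2(1-c^2)/(1-x)=4p_T^2/Q^2$, gives Equation (15). The number quoted there uses $\alpha=1/128$ and $\sin^2\theta_W=0.231$.

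§ *Muon pairs.* The unpolarised cross-section for producing a graviton of unit coupling is $(\pi s/8)\,\delta(s-Q^2)$. Folding it with $(6/N)\,w|S|^2/\pi$ gives $s^3|S|^2/1280\pi$, which is Equation (21). Interference with $\gamma$ and $Z$ exchange integrates to zero, as in step 2.

§ *Bulk decays at the first dip.* Set $m_0=1$ and $y=y_1$. Use a conformal coordinate $0<z\le1$, with the visible brane at $z=1$. Neglecting the back-reaction of the stabilising sector, the metric with the radion $r$ is [21]

$$
ds^2=\frac{e^{-2f}g_{\mu\nu}dx^\mu dx^\nu-(1+2f)^2dz^2}{z^2},\qquad f=\frac{z^2r}{\sqrt6\,\Lambda},\qquad g_{\mu\nu}=\eta_{\mu\nu}+\frac{2h_{\mu\nu}}\Lambda .
$$

With $a=\ln z+f$, the lapse is $\partial_za$. The extrinsic-curvature terms with at most one factor of $\partial_zg$ combine with the cosmological constant into a multiple of $\partial_z(e^{-4a}\sqrt{-g})$. The brane tensions cancel this total derivative.

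The term quadratic in $\partial_zg$ has weight $z^{-3}e^{-4f}/(1+2f)$. The four-dimensional curvature has weight $z^{-3}(1+2f)e^{-2f}$, which has no term linear in $f$. For transverse traceless $h$, the terms we need are therefore

$$
\mathcal L=\int_0^1\frac{dz}{z^3}\Big[(\partial_\rho h_{\mu\nu})^2-(1-6f)(\partial_zh_{\mu\nu})^2\Big]+\frac12(\partial r)^2-\frac2\Lambda\int_0^1dz\,z\,h^{\mu\nu}\partial_\mu r\,\partial_\nu r . \tag{23}
$$

These vertices are familiar for on-shell modes [22]. The derivation used no boundary condition on $h$, so they also apply to the wave produced by a brane source. Massless fermions are conformally invariant and do not couple to $r$ directly.

The modes are $\psi_n=z^2J_2(x_nz)/J_2(x_n)$, normalised to $\int z^{-3}\psi_n^2\,dz=1/2$. A unit brane source of mass $Q$ produces the regular bulk solution

$$
\frac1\Lambda\sum_n\frac{\psi_n(z)}{Q^2-x_n^2}=-\frac{z^2J_2(Qz)}{2\Lambda QJ_1(Q)},
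$$

whose normalisation follows from Equation (2) at $z=1$. At $Q=y$ this equals $-\varphi/2\Lambda y$, where $\varphi=z^2J_2(yz)/J_1(y)$ also has norm $1/2$.

Write the width of a spin-2 state of mass $y$ and profile $\varphi$ as $\Gamma_\varphi=n_by^3/960\pi\Lambda^2$. The optical theorem gives

$$
{\rm Im}\,S_b=-\frac{y\,\Gamma_\varphi}{4\Lambda^2y^2}=-\frac{n_b}N\,\frac{w}{4\Lambda^4y^2}.
$$

With Equation (7), this is the first relation in (16). It remains to compute $n_b$.

*Two radions.* Relative to that of a brane scalar, the coupling in (23) is

$$
2\int_0^1z\varphi\,dz=\frac{2J_3(y)}{yJ_1(y)}=-\frac2y .
$$

This channel contributes $4/y^2=0.152$ to $n_b$.

*$G_1$ and a radion.* The amplitude is $2\sqrt6\,I\,\varepsilon_{\mu\nu}\varepsilon_1^{*\mu\nu}/\Lambda$, where

$$
I=\int_0^1\frac{dz}z\,\varphi'\psi_1'=\frac{x_1y}{J_1(y)J_2(x_1)}\int_0^1z^3J_1(yz)J_1(x_1z)\,dz .
$$

Lommel's integral [14] gives

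$$
\int_0^1zJ_1(qz)J_1(x_1z)\,dz=-\frac{x_1J_2(x_1)J_1(q)}{q^2-x_1^2}.
$$

The operator $-(\partial_q^2+q^{-1}\partial_q-q^{-2})$ multiplies the integrand by $z^2$. Applying it and then setting $q=y$, we obtain

$$
I=x_1^2y\left(\frac{8x_1^2}{D^3}-\frac1D\right)=-0.9085,\qquad D=y^2-x_1^2=11.693 .
$$

The momentum of $G_1$ is $p=D/2y=1.138$, and its Lorentz factor is $\gamma=(y^2+x_1^2)/2yx_1=1.043$. The overlaps of the polarisation tensors are $1$, $\gamma$ and $(2\gamma^2+1)/3$ for helicities $\pm2$, $\pm1$ and $0$. Their squares sum to

$$
\Sigma=2+2\gamma^2+\frac{(2\gamma^2+1)^2}9=5.298 .
$$

The partial width is $\frac15\,(p/8\pi y^2)\,24I^2\Sigma/\Lambda^2$. It contributes $576\,pI^2\Sigma/y^5=0.803$ to $n_b$.

The two channels together give $n_b=0.954$. A radion mass lowers $p$, $\gamma$ and the two-radion phase space, and hence lowers $n_b$.
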